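\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=1.1cm}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zt}{\mathbf{Z}}
\newcommand{\Bo}{\mathrm{B}}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[A short proof for affine-exchangeable measures]{A short proof of the representation theorem for $\mb{F}_2^\omega$-affine-exchangeable probability measures}
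\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy proved that a probability measure on $\Bo^{\F^\omega}$, for $\Bo$ a standard Borel space, is invariant under the affine group of $\F^\omega$ only if it is a mixture of measures sampled from a random cube on one fixed countable power of the 2-adic integers. Their proof rests on the structure theories of cubic couplings and of 2-homogeneous nilspaces. We give a short and self-contained proof of the full theorem. The spectral theorem for compact operators shows that the structured part of the measure is a tower of $\F_2$-valued functions, each determined by the lower ones up to a uniformly random polynomial. We then lift this tower to the 2-adic group by solving each cocycle equation on a single explicit cube.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $V=\F^\omega$ be the space of finitely supported sequences over $\F$, with standard basis $e_1,e_2,\ldots$, and let $V_n$ be the span of $e_1,\ldots,e_n$. Let $\Bo$ be a standard Borel space, and write $\mc{P}(\Bo)$ for its space of Borel probability measures. A measure in $\mc{P}(\Bo^V)$ is \emph{affine-exchangeable} if it is preserved when the coordinates are permuted by any element of $\mathrm{Aff}(V)=\bigcup_n\mathrm{Aff}(V_n)$. We use the same word for a random process $(X_v)_{v\in V}$ with such a law.

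The problem of describing these measures belongs to a line that starts with de Finetti's theorem on sequences \cite{dF} and continues with the theorems of Aldous and Hoover on arrays \cite{A81,Hoo}. Aldous asked for a similar result on the infinite discrete cube with its group of isometries \cite[\S 16]{A85}. Austin showed that this group admits no representation of the classical kind, and suggested the larger group $\mathrm{Aff}(V)$ in its place \cite[\S 5.3]{Aus}. Austin's question was answered by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSS}. Related questions are treated in \cite{Fra} for strongly stationary $\mb{Z}$-systems, in \cite{HHH} for limits of Boolean functions, and in \cite{FM} for random subsets of $\mb{Z}^d$.

We start with the basic example. For a finite set $I\subset\mb{N}$, let $v^I$ equal the integer $1$ if $v_i=1$ for all $i\in I$, and $0$ otherwise.

\begin{example}\label{ex:poly}
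Choose $a_I\in\F$ independently and uniformly for $|I|\le\ell$. Then $v\mapsto\sum_I a_Iv^I$ is a uniformly random polynomial of degree at most $\ell$. It is affine-exchangeable, because affine changes of variables are automorphisms of the compact group of such polynomials.
\end{example}

\noindent This process is the lowest binary digit of a process with values in the group $\Zt$ of 2-adic integers, which we now define.

\begin{defn}\label{def:H}
For $\ell\ge1$, let $\mc{U}_\ell$ be the group $\Zt$ with the filtration whose $i$-th term is $2^{(i-\ell)_+}\Zt$. Let $H$ be a countable product of such groups, with the product filtration $(H_{(i)})_{i\ge0}$. A \emph{cube} on $H$ is a map
\[
c:V\to H,\qquad c(v)=\sum_I a_Iv^I,\qquad a_I\in H_{(|I|)}.
\]
The cubes form a compact abelian group $\cu^\omega(H)$, and their restrictions to $V_n$ form a group $\cu^n(H)$. A \emph{Haar cube} is a Haar-distributed element of $\cu^\omega(H)$. We set $\mc{H}=\prod_{\ell\ge1}\mc{U}_\ell^{\mb{N}}$, and for a Borel map $m:\mc{H}\to\mc{P}(\Bo)$ we put
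\[
\zeta_{\mc{H},m}=\int_{\cu^\omega(\mc{H})}\prod_{v\in V}m(c(v))\ud c\;\in\;\mc{P}(\Bo^V).
\]
\end{defn}

\noindent Our aim is to prove the main theorem of \cite{CGSS}.

\begin{theorem}[{\cite[Theorem 1.5]{CGSS}}]\label{thm:main}
Let $\Bo$ be a standard Borel space. The set $\mc{E}$ of all measures $\zeta_{\mc{H},m}$ is a Borel subset of $\mc{P}(\Bo^V)$. For every affine-exchangeable $\mu\in\mc{P}(\Bo^V)$ there is a Borel probability measure $\kappa$ on $\mc{P}(\Bo^V)$ such that $\kappa(\mc{E})=1$ and $\mu=\int\nu\ud\kappa(\nu)$.
\end{theorem}

\noindent The proof in \cite{CGSS}, the only one we know of, has three stages. The structure theorem for cubic couplings \cite{CS} represents $\mu$ using compact nilspaces. These nilspaces are shown to be 2-homogeneous. Finally, the classification of finite 2-homogeneous nilspaces \cite{CGSSp} is combined with an inverse limit construction to produce fibrations from $\mc{H}$ onto them.

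The proof given here uses no nilspaces, no Host--Kra structure theory and no inverse theorem for the Gowers norms. Its prerequisites are standard measure theory, the spectral theorem for compact self-adjoint operators, and elementary facts on polynomials over $\F$. There are two main steps.

In the first step (Theorem \ref{thm:tower}) we show that each characteristic factor of the process is generated over the previous one by $\pm1$-valued functions. The point is that an operator commuting with a certain algebra of kernels can be moved from any vertex of a cube to any other, at the cost of a transposition. Moving it around a triangle shows that it is symmetric. This one observation yields both the commutativity and the 2-torsion of the extension.

In the second step (Theorem \ref{thm:split}) we show that every $\F$-valued cocycle over $\mc{H}$ is a coboundary. After a majority argument, it suffices to solve the cocycle equation on one explicit cube, from which a dense set of cubes is obtained by affine substitutions. The normalized solution on this cube is unique, and uniqueness forces it to descend to $\mc{H}$.

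Several ingredients come from earlier work. The enlargement of the state space in Subsection \ref{subsec:regular} is used in \cite[Proposition 6.10]{CS}, and goes back to the proof of the theorem on arrays \cite{A81}. Our factors are versions of those of Host and Kra \cite{HK}. Their decomposition into rank-one modules, and the idea of obtaining it from an algebra of integral kernels, are due to Szegedy in the setting of ultraproducts \cite[\S 3.3]{Sz1}. That the extensions have exponent 2 is known in related settings \cite{BTZ,CGSSp}. The triangle argument is an operator form of the commutator argument for edge transformations in \cite{HK}, and it resembles the proof that the centre of a form of degree at least three is commutative \cite{Har}. Splitting theorems close to Theorem \ref{thm:split} are \cite[Theorem 5]{Sz2} and \cite[Proposition 4.3]{CGSSp}, which concern extensions of nilspaces; see also \cite{JST} for an ergodic treatment of bounded-exponent groups. The majority argument adapts the analysis of the Reed--Muller test in \cite{AKKLR}, and it plays the role of the rigidity of small cocycles in \cite{ACS}. We have not found the proofs of Lemma \ref{lem:symmetric} and Proposition \ref{prop:finite}, in the form given here, in the literature.

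Section \ref{sec:prelim} collects the facts we need on cubes and on conditional independence. The two main steps occupy Sections \ref{sec:tower} and \ref{sec:split}, which are independent of each other. Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{Algebraic and measure-theoretic preliminaries}\label{sec:prelim}

\noindent A \emph{flat} is a non-empty affine subspace. Any set of two points is a flat. Two flats are \emph{skew} if they are disjoint and their direction spaces intersect trivially. On a finite set, an affine injection $V\to V$ agrees with an element of $\mathrm{Aff}(V)$. Hence the law of an affine-exchangeable process is unchanged by composition with any affine injection.

\subsection{Polynomials and cubes}\hfill\\
The \emph{weight} of a vector is the number of its non-zero coordinates, and $D_k\subset V$ denotes the set of vectors of weight at most $k$. We use the following standard facts, which also hold on each $V_n$. A function $V\to\F$ is a polynomial of degree at most $k$ if and only if its sum over every $(k+1)$-dimensional flat is zero. Such a polynomial is determined by its values on $D_k$, and these values can be prescribed freely.

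For an affine function $\lambda:V_n\to\F$, let $|\lambda|$ be its lift with values in $\{0,1\}\subset\Zt$. The next lemma is similar to a familiar description of the Barnes--Wall lattices \cite{BW}.

\begin{lemma}\label{lem:span}
The $\Zt$-module $\cu^n(\mc{U}_\ell)$ is spanned by the products $|\lambda_1|\cdots|\lambda_\ell|$, where the $\lambda_i$ are affine functions on $V_n$.
\end{lemma}

\begin{proof}
For $\lambda=\sum_{i\in J}v_i$, expanding $1-2|\lambda|=\prod_{i\in J}(1-2|v_i|)$ gives
\[
|\lambda|=\sum_{\emptyset\ne I\subset J}(-2)^{|I|-1}v^I.
\]
This system is triangular in $J$, and $|\lambda+1|=1-|\lambda|$, so the case $\ell=1$ follows. A product of $\ell$ generators $2^{(|I_i|-1)_+}v^{I_i}$ of $\cu^n(\mc{U}_1)$ equals $2^sv^I$, where $I=\bigcup_iI_i$ and $s\ge(|I|-\ell)_+$. For any given $I$, equality is attained by partitioning $I$ into $\min(|I|,\ell)$ non-empty sets and taking the other $I_i$ empty. This gives the general case.
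\end{proof}

\noindent In particular, composing a cube with an affine map gives a cube. So we may speak of cubes defined on any finite-dimensional space over $\F$, without choosing a basis.

\begin{lemma}\label{lem:haar}
Let $H'$ be an open subgroup of $H$ \textup{(}possibly $H$ itself\/\textup{)}, and let $z$ be a Haar-distributed element of the group of $H'$-valued cubes on $H$. Then $z$ is affine-exchangeable, and the following hold for finite flats $A,A'$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item If $A\cap A'=\{v\}$, then $z|_A$ and $z|_{A'}$ are conditionally independent given $z(v)$.
\item If $A$ and $A'$ are skew, then $z|_A$ and $z|_{A'}$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\mathrm{Aff}(V)$ acts on the $H'$-valued cubes by continuous automorphisms, so it preserves Haar measure. By M\"obius inversion, a cube is $H'$-valued if and only if its coefficients lie in $H'$. Thus the coefficients $a_I$ of $z$ are independent and Haar-distributed on $H'\cap H_{(|I|)}$.

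For (I1) we may take $A=V_r$ and $A'=\langle e_{r+1},\ldots,e_s\rangle$. The only coefficient involved in both restrictions is $a_\emptyset=z(0)$. For (I2) we may take $A=V_r$ and $A'=e_{s+1}+\langle e_{r+1},\ldots,e_s\rangle$. Again only $a_\emptyset$ is shared. It enters $z|_{A'}$ through $a_\emptyset+a_{\{s+1\}}$, which is independent of $a_\emptyset$ because $H_{(1)}=H$.
\end{proof}

\subsection{Regular processes}\label{subsec:regular}\hfill\\
Let $Y=(Y_v)_{v\in V}$ be a process with values in a standard Borel space $\Omega$. For $S\subset V$ put $\mc{F}_S=\sigma(Y_v:v\in S)$, and write $\mc{F}_v$ for $\mc{F}_{\{v\}}$. All $\sigma$-algebras are taken modulo null sets, and $G\in\mc{F}$ means that $G$ is $\mc{F}$-measurable.

\begin{defn}
An affine-exchangeable process $Y$ is \emph{regular} if $Y_0$ and $Y_{e_1}$ are independent and the following holds. For every finite flat $A$, every affine map $\alpha:V\to V$ fixing $A$ pointwise, and every $S\subset V$,
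\begin{equation}\label{eq:R}
G\in L^1(\mc{F}_S)\quad\Longrightarrow\quad\E[G\mid\mc{F}_A]\in\mc{F}_{\alpha(S)}.
\end{equation}
\end{defn}

\noindent Note that $\alpha$ need not be injective. The case $\alpha=\mathrm{id}$ says that conditioning on a finite flat preserves $\mc{F}_S$-measurability, whatever $S$ is.

\begin{proposition}\label{prop:regular}
Let $\mu\in\mc{P}(\Bo^V)$ be affine-exchangeable. There are a standard Borel space $\Omega$ and a Borel map $p:\Omega\to\Bo$ such that $\mu$ is a mixture of laws of processes $(p(Y_v))_{v\in V}$ with $Y$ regular.
\end{proposition}

\begin{proof}
Let $W$ be a second copy of $V$, with subspaces $W_n$ corresponding to the $V_n$. As $V\oplus W\cong V$, there is an affine-exchangeable process $X$ on $V\oplus W$ whose restriction to $V$ has law $\mu$. Put $\Omega=\Bo^W$ and $Y_v=(X_{v+w})_{w\in W}$, and let $p$ be evaluation at $0$. Then $Y$ is affine-exchangeable and $p(Y_v)=X_v$.

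We first prove \eqref{eq:R} for $Y$. After a translation we may assume that $0\in A$, so that $\alpha$ is linear. By density we may assume that $G$ is a bounded function of finitely many $X_x$ with $x\in S+W$. Take $n$ so large that these points lie in $S+W_n$. Choose a linear map $\iota_n:V\to W$ with kernel $A$ and with $\iota_n(V)\cap W_n=\{0\}$. The map
\[
\theta_{\alpha,n}(v+w)=\alpha(v)+\iota_n(v)+w\qquad(v\in V,\ w\in W_n)
\]
is injective. Let $G_{\alpha,n}$ be obtained from $G$ by replacing each $X_x$ by $X_{\theta_{\alpha,n}(x)}$. Then $G_{\alpha,n}\in\mc{F}_{\alpha(S)}$.

Apply this construction also to a linear projection $\pi$ of $V$ onto $A$. We have $G_{\pi,n}\in\mc{F}_A$. Since $\theta_{\pi,n}$ fixes $A+W_n$ pointwise, $G_{\pi,n}$ and $G$ have the same inner product with every bounded function of $X|_{A+W_n}$. Hence $G_{\pi,n}\to\E[G\mid\mc{F}_A]$ weakly in $L^2$. Next, consider the linear map that fixes $V\oplus W_n$ pointwise and sends $\iota_n(v)$ to $\iota_n(v)+\alpha(v)-\pi(v)$. It is well defined and injective on $V\oplus W_n\oplus\iota_n(V)$, and it carries $\theta_{\pi,n}$ to $\theta_{\alpha,n}$. So $G_{\alpha,n}$ and $G_{\pi,n}$ have the same inner product with every bounded function of $X|_{V\oplus W_n}$. Therefore $G_{\alpha,n}\to\E[G\mid\mc{F}_A]$ weakly as well. Since $L^2(\mc{F}_{\alpha(S)})$ is weakly closed, \eqref{eq:R} follows.

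It remains to arrange independence. Let $\tau$ be a real random variable generating $\mc{F}_0\cap\mc{F}_{e_1}$, and write $\tau=f(Y_0)=g(Y_{e_1})$. By exchangeability $f(Y_a)=g(Y_b)$ for all $a\ne b$, so $\tau=f(Y_v)$ for every $v$. Let $\mb{P}_t$ be the conditional law of $Y$ given $\tau=t$. We claim that almost every $\mb{P}_t$ is the law of a regular process.

It is affine-exchangeable, since $\tau$ is invariant under the countable group $\mathrm{Aff}(V)$. For \eqref{eq:R} it suffices to treat finite $S$, and indicators $G$ of events in a countable algebra generating $\mc{F}_S$. This leaves countably many conditions. Each passes to almost every $\mb{P}_t$: as $\tau\in\mc{F}_A$, a version of $\E[G\mid\mc{F}_A]$ is also a version of this conditional expectation under almost every $\mb{P}_t$. Finally, for bounded $h$ we have $\E[h(Y_{e_1})\mid\mc{F}_0]\in\mc{F}_0\cap\mc{F}_{e_1}$ by \eqref{eq:R}, so this variable is constant under almost every $\mb{P}_t$. Letting $h$ run over the indicators of a countable generating algebra gives the independence of $Y_0$ and $Y_{e_1}$ under almost every $\mb{P}_t$.
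\end{proof}

\subsection{Characteristic factors}\hfill\\
Let $Y$ be regular, and let $\nu$ be the law of $Y_0$. For $k\ge1$ define
\[
M_k=\{v\in V:v_1=\cdots=v_k=0\},\qquad\mc{O}_k=\mc{F}_{V\setminus M_k}.
\]
Let $\mc{Z}_{k-1}$ be the $\sigma$-algebra on $\Omega$ determined by the rule that $f\in\mc{Z}_{k-1}$ if and only if $f(Y_0)\in\mc{O}_k$. Clearly $\mc{Z}_{k-1}\subset\mc{Z}_k$. By exchangeability, for any flat $M$ of codimension $k$ and any $v\in M$,
\begin{equation}\label{eq:Z}
f\in\mc{Z}_{k-1}\quad\Longleftrightarrow\quad f(Y_v)\in\mc{F}_{V\setminus M}.
\end{equation}
Let $\mc{G}_{k-1}$ be generated by all the variables $f(Y_v)$ with $f\in\mc{Z}_{k-1}$ and $v\in V$. By \eqref{eq:Z}, we have $\mc{G}_{k-1}\subset\mc{F}_{V\setminus M}$ for every flat $M$ of codimension $k$.

\begin{lemma}\label{lem:basic}
A regular process has the following properties.
\begin{enumerate}
\item If $a,b,c\in V$ are distinct, then $Y_a,Y_b,Y_c$ are independent.
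\item If $k\ge0$ and $f\in L^2(\mc{Z}_k)$, then $f(Y_0)\in\mc{F}_{V_{k+1}\setminus\{0\}}$. In particular $\mc{Z}_0$ is trivial.
\item If $k\ge1$, $S$ is a finite subset of a translate of $D_k$, and the $f_v$ are bounded, then
\[
\E\Big[\prod_{v\in S}f_v(Y_v)\;\Big|\;\mc{G}_{k-1}\Big]=\prod_{v\in S}\E[f_v\mid\mc{Z}_{k-1}](Y_v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An affine map fixing $a$ and $b$ can send $c$ to either of them. By \eqref{eq:R}, $\E[f(Y_c)\mid\mc{F}_{\{a,b\}}]$ is therefore measurable with respect to both $\mc{F}_a$ and $\mc{F}_b$. These are independent, so it is constant.

(ii) Apply \eqref{eq:R} with $A=\{0\}$, $S=V\setminus M_{k+1}$, and $\alpha$ the coordinate projection onto $V_{k+1}$. For $k=0$ this gives $f(Y_0)\in\mc{F}_{e_1}$, so $f$ is constant.

(iii) We may assume that $S\subset D_k$. Let $v\in S$ have maximal weight. Fixing $k$ coordinates that include the support of $v$ gives a flat $M$ of codimension $k$ with $M\cap S=\{v\}$. For bounded $G\in\mc{F}_{V\setminus M}$, by \eqref{eq:R} and \eqref{eq:Z} we have $\E[G\mid\mc{F}_v]=h(Y_v)$ with $h\in\mc{Z}_{k-1}$. Hence $\E[f_v(Y_v)G]$ is unchanged when $f_v$ is replaced by $\E[f_v\mid\mc{Z}_{k-1}]$. Since $\mc{F}_{V\setminus M}$ contains $\mc{G}_{k-1}$ and $\mc{F}_{S\setminus\{v\}}$, the same replacement can be made on the left side of the claimed identity. The new factor comes out of the conditional expectation, and we conclude by induction on $|S|$.
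\end{proof}

\section{Characteristic factors as towers of signs}\label{sec:tower}

\noindent In this section we fix a regular process $Y$ and an integer $k\ge1$, and we write
\[
Q=V_{k+1},\qquad Q^*=Q\setminus\{0\},\qquad e=e_{k+1},\qquad\mc{B}=\mc{Z}_{k-1},\qquad\mc{G}=\mc{G}_{k-1}.
\]
Our goal is the following description of $\mc{Z}_k$.

\begin{theorem}\label{thm:tower}
There is a countable \textup{(}possibly finite or empty\textup{)} family of Borel functions $\phi_j:\Omega\to\{\pm1\}$ with the following properties.
\begin{enumerate}
\item The $\phi_j$ and $\mc{B}$ together generate $\mc{Z}_k$.
\item Each product $\prod_{v\in Q}\phi_j(Y_v)$ is measurable with respect to the variables $f(Y_v)$ with $f\in\mc{B}$ and $v\in Q$.
\item Given $\mc{G}$, the signs $\phi_j(Y_v)$, for all $j$ and all $v\in D_k$, are independent and uniform.
\end{enumerate}
\end{theorem}

\noindent We work in the complex space $L^2(\nu)$. A kernel $K\in L^2(\nu\times\nu)$ is identified with the Hilbert--Schmidt operator $Kf(x)=\int K(x,y)f(y)\ud\nu(y)$, and $g\otimes h$ is the kernel $g(x)h(y)$. The \emph{transpose} $T^t$ of a bounded operator $T$ is defined by $\int(Tf)g\ud\nu=\int f(T^tg)\ud\nu$. Put
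\[
\mc{A}=\{K\in L^2(\nu\times\nu):K(Y_0,Y_e)\in\mc{O}_k\}.
\]
By exchangeability, the pair $0,e$ can be replaced here by any two distinct points of $M_k$. We also use the multilinear form
\[
\Lambda\big((f_v)_{v\in Q}\big)=\E\prod_{v\in Q}f_v(Y_v),
\]
which is defined when two arguments are in $L^2(\nu)$ and the others are bounded. By Lemma \ref{lem:basic}(ii) it is non-degenerate on $L^2(\mc{Z}_k)$: if $f_0\in L^2(\mc{Z}_k)$ and $\Lambda$ vanishes for all bounded choices of the other arguments, then $f_0=0$.

\begin{lemma}\label{lem:algebra}
The space $\mc{A}$ is closed in the Hilbert--Schmidt norm, and under transposition, complex conjugation and composition. The range of each $K\in\mc{A}$ lies in $L^2(\mc{Z}_k)$. For any bounded functions $f_v$, $v\in Q\setminus\{0,e\}$, there is $K\in\mc{A}$ such that
\begin{equation}\label{eq:kernel}
\Lambda\big((f_v)_{v\in Q}\big)=\int f_0\cdot Kf_e\ud\nu\qquad\text{for all }f_0,f_e\in L^2(\nu).
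\end{equation}
\end{lemma}

\begin{proof}
Among the closure properties only composition needs an argument. For distinct $a,b,c\in M_k$, Lemma \ref{lem:basic}(i) gives
\[
(KK')(Y_a,Y_c)=\E\big[K(Y_a,Y_b)K'(Y_b,Y_c)\mid\mc{F}_{\{a,c\}}\big],
\]
and this is $\mc{O}_k$-measurable by \eqref{eq:R}. Likewise $Kf(Y_0)=\E[K(Y_0,Y_e)f(Y_e)\mid\mc{F}_0]$ is $\mc{O}_{k+1}$-measurable, because $e\notin M_{k+1}$. For the last claim, define $K(Y_0,Y_e)$ as the conditional expectation of $\prod_{v\in Q\setminus\{0,e\}}f_v(Y_v)$ given $\mc{F}_{\{0,e\}}$. Since $Q\cap M_k=\{0,e\}$, we have $K\in\mc{A}$ by \eqref{eq:R}.
\end{proof}

\noindent Let $\Pi$ be the orthogonal projection onto $L^2(\mc{Z}_k)$. Let $\mc{C}$ be the algebra of bounded operators $T$ that commute with $\mc{A}$ and satisfy $T=\Pi T\Pi$. It is closed under transposes and adjoints, as $\mc{A}$ is. The next lemma is the heart of this section.

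\begin{lemma}\label{lem:symmetric}
Every $T\in\mc{C}$ satisfies $T=T^t$, and applying $T$ to one argument of $\Lambda$ gives the same value as applying it to any other. Moreover $\mc{C}$ is commutative.
\end{lemma}

\begin{proof}
With $K$ as in \eqref{eq:kernel} we have $\int Tf_0\cdot Kf_e\ud\nu=\int f_0\cdot KT^tf_e\ud\nu$. Thus applying $T$ at the vertex $0$ has the same effect as applying $T^t$ at the vertex $e$. The affine group of $Q$ preserves $\Lambda$ and is 2-transitive, so this holds for any two vertices. Take bounded arguments, and display only those at $0$ and at two other vertices. Then
\[
\Lambda(Tf,g,h)=\Lambda(f,T^tg,h)=\Lambda(f,g,Th)=\Lambda(T^tf,g,h).
\]
Non-degeneracy gives $Tf=T^tf$. Finally, $TT'=(TT')^t=T'T$ for $T,T'\in\mc{C}$.
\end{proof}

\noindent Commutativity of $\mc{C}$ forces $\mc{A}$ to contain many operators of rank one.

\begin{lemma}\label{lem:rankone}
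Let $f\in L^2(\mc{Z}_k)$ be non-zero. There is a closed subspace $\mc{M}\subset L^2(\mc{Z}_k)$, not orthogonal to $f$ and invariant under $\mc{A}$ and under complex conjugation, such that $g\otimes h\in\mc{A}$ for all $g,h\in\mc{M}$.
\end{lemma}

\begin{proof}
By non-degeneracy and \eqref{eq:kernel}, some $K\in\mc{A}$ has $Kf\ne0$. Then the eigenprojection of $K^*K$ for some non-zero eigenvalue does not annihilate $f$. It has finite rank. It also lies in $\mc{A}$, being a Hilbert--Schmidt limit of polynomials in $K^*K$ without constant term.

Let $P\in\mc{A}$ be an orthogonal projection of least rank with $Pf\ne0$. If $L\in P\mc{A}P$ is self-adjoint, its eigenprojections within the range of $P$ lie in $\mc{A}$ and sum to $P$. One of them does not annihilate $f$, so it equals $P$ by minimality. Hence $P\mc{A}P=\mb{C}P$.

Suppose that the range of $P$ contains orthonormal vectors $\psi,\psi'$. For $K,K'\in\mc{A}$ the operator $PK'^*KP$ is a multiple of $P$, so $K\psi\perp K'\psi'$ and $\|K\psi\|=\|K\psi'\|$. Thus $K\psi\mapsto K\psi'$ defines an isometry from the closure of $\mc{A}\psi$ onto the closure of $\mc{A}\psi'$, and these two subspaces are orthogonal. Both subspaces and their orthogonal complements are $\mc{A}$-invariant. Extending the isometry by zero therefore gives $T\in\mc{C}$ with $T^*T\ne TT^*$, contrary to Lemma \ref{lem:symmetric}.

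So $P=\psi\otimes\overline{\psi}$ for a unit vector $\psi$. Let $\mc{M}$ be the closure of $\mc{A}\psi$. It contains $\psi$, which is not orthogonal to $f$. The projection onto $\mc{M}$ lies in $\mc{C}$, so it is both self-adjoint and symmetric, and hence commutes with complex conjugation. Finally $KPK'^*=K\psi\otimes\overline{K'\psi}$ lies in $\mc{A}$ for all $K,K'\in\mc{A}$. Taking limits gives $g\otimes\overline{h}\in\mc{A}$ for all $g,h\in\mc{M}$.
\end{proof}

\begin{lemma}\label{lem:sign}
A subspace $\mc{M}$ as in Lemma \ref{lem:rankone} equals $\phi L^2(\mc{B})$ for some $\phi:\Omega\to\{\pm1\}$ having property \textup{(ii)} of Theorem \ref{thm:tower}.
\end{lemma}

\begin{proof}
Fix a real unit vector $\psi\in\mc{M}$, and let $g,h\in\mc{M}$. The variable $g(Y_0)h(Y_0)\psi(Y_e)^2$ is integrable and $\mc{O}_k$-measurable, and conditioning it on $\mc{F}_0$ shows that $gh\in\mc{B}$. If $b\in\mc{B}$ is bounded then $(bg)\otimes\psi\in\mc{A}$, and applying this operator to $\psi$ shows that $bg\in\mc{M}$.

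In particular, for real $g\in\mc{M}$ we have $|g|\in\mc{B}$, and $\operatorname{sgn}g=\lim_{\epsilon\downarrow0}g/(|g|+\epsilon)$ lies in $\mc{M}$. Take a sequence $(g_n)$ dense among the real elements of $\mc{M}$. Let $\phi(x)$ be the sign of the first non-zero $g_n(x)$, or $0$ if there is none. Then $\phi=\sum_n1_{E_n}\operatorname{sgn}g_n$ for disjoint sets $E_n\in\mc{B}$, so $\phi\in\mc{M}$. Every $g\in\mc{M}$ vanishes where $\phi$ does, so $g=\phi\cdot(\phi g)$ with $\phi g\in\mc{B}$. Hence $\mc{M}=\phi L^2(\mc{B})$, and the projection $T\in\mc{C}$ onto $\mc{M}$ is given by
\[
Tf=\phi\,\E[\phi f\mid\mc{B}].
\]

Put $\Phi=\prod_{v\in Q^*}\phi(Y_v)$ and $R=\phi(Y_0)\Phi$. Let $G=\prod_{v\in Q^*}f_v(Y_v)$ with bounded $f_v$. As $T\phi=\phi$, Lemma \ref{lem:symmetric} lets us apply $T$ to each $f_v$ in turn without changing $\E[\phi(Y_0)G]$. The set $Q^*$ lies in a translate of $D_k$, so Lemma \ref{lem:basic}(iii) gives
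\[
\E[\phi(Y_0)G]=\E\Big[\phi(Y_0)\prod_{v\in Q^*}Tf_v(Y_v)\Big]=\E\big[R\;\E[\Phi G\mid\mc{G}]\big].
\]
The equality of the outer terms extends to all $G\in L^2(\mc{F}_{Q^*})$. By Lemma \ref{lem:basic}(ii) we may take $G=\phi(Y_0)$. Writing $s=\nu(\phi\ne0)>0$, we obtain
\[
s=\big\|\E[R\mid\mc{G}]\big\|_2^2\le\|R\|_2^2\le\E\big[\phi(Y_0)^2\phi(Y_e)^2\big]=s^2.
\]
Hence $s=1$ and $R=\E[R\mid\mc{G}]$. Since $R\in\mc{F}_{Q^*}$, Lemma \ref{lem:basic}(iii) shows that $\E[R\mid\mc{G}]$ is measurable with respect to the variables $f(Y_v)$ with $f\in\mc{B}$ and $v\in Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
By Lemmas \ref{lem:rankone} and \ref{lem:sign}, the subspaces $\phi L^2(\mc{B})$ found above span a dense subspace of $L^2(\mc{Z}_k)$. By separability, countably many of them do so. List the corresponding functions $\phi$. Discard each one that is a $\mc{B}$-measurable multiple of a product (possibly empty) of functions retained earlier. The remaining functions $\phi_j$ satisfy (i) and (ii), and no non-empty product $\phi$ of distinct $\phi_j$ is $\mc{B}$-measurable.

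For such a product we still have $\phi(Y_0)\phi(Y_e)\in\mc{O}_k$. Let $b=\E[\phi\mid\mc{B}]$. Conditioning $\phi(Y_0)\phi(Y_e)b(Y_e)$ on $\mc{F}_0$ shows that $\|b\|_2^2\,\phi\in\mc{B}$, so $b=0$. By Lemma \ref{lem:basic}(iii), every non-empty finite product of distinct signs $\phi_j(Y_v)$ with $v\in D_k$ now has conditional mean zero given $\mc{G}$. This is (iii).
\end{proof}

\section{Splitting of cocycles over the 2-adic integers}\label{sec:split}

\noindent We keep $k\ge1$ and $Q=V_{k+1}$. For an $\F$-valued function $F$ whose domain contains $Q$, we write $\partial F=\sum_{v\in Q}F(v)$.

\begin{defn}
Let $z$ be an affine-exchangeable process with values in a standard Borel space $E$. A Borel function $\rho:E^Q\to\F$ is a \emph{cocycle} for $z$ if almost surely there exists $F:V\to\F$ such that $\rho(z\circ\alpha)=\partial(F\circ\alpha)$ for all affine injections $\alpha:Q\to V$.
\end{defn}

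\noindent The families $(\partial(F\circ\alpha))_\alpha$ form a compact set as $F$ varies. So the existence of $F$ is a Borel condition on $z$, and being a cocycle depends only on the law of $z$. The main result of this section is the following.

\begin{theorem}\label{thm:split}
Let $H$ be a countable product of groups $\mc{U}_{\ell_j}$, and let $\rho$ be a cocycle for the Haar cube $c$ on $H$. Then there is a Borel function $g:H\to\F$ such that $\rho(c|_Q)=\partial(g\circ c)$ almost surely.
\end{theorem}

\noindent We first treat locally constant cocycles, and then reduce the theorem to that case.

\subsection{Locally constant cocycles}

\begin{proposition}\label{prop:finite}
Theorem \ref{thm:split} holds if $\rho$ depends only on finitely many coordinates of $H$, taken modulo $2^N$ for some $N$.
\end{proposition}

\begin{proof}
We may assume that $H=\prod_{j=1}^d\mc{U}_{\ell_j}$. We begin with the following claim: for every cube $\gamma$ defined on a finite-dimensional space $A$, there is $F:A\to\F$ such that
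\begin{equation}\label{eq:solve}
\rho(\gamma\circ\alpha)=\partial(F\circ\alpha)\qquad\text{for all affine maps }\alpha:Q\to A.
\end{equation}
The class of $\gamma$ modulo $2^N$ has positive Haar measure, so there is $F$ satisfying this for all injective $\alpha$. If $\alpha$ is not injective, the right side is zero, and $\delta=\gamma\circ\alpha$ is invariant under a non-zero translation. Write $Q=Q'\times\F$ so that $\delta$ depends only on the first component, and regard $\delta$ also as a cube on $Q'\times\F^2$. For distinct $a,b,b'\in\F^2$, each of the three flats $Q'\times\{a,b\}$, $Q'\times\{b,b'\}$, $Q'\times\{a,b'\}$ carries a copy of $\delta$. Together they cover every point an even number of times. The injective case therefore gives $3\rho(\delta)=0$. So $\rho(\delta)=0$, and the claim is proved.

Now let $L$ be the space of finitely supported vectors $w$ with coordinates $w_{j,i,r}\in\F$, where $1\le j\le d$, $i\ge1$ and $1\le r\le\ell_j$. For fixed $(j,i)$ we call these $\ell_j$ coordinates a \emph{block}, and we say that the block is \emph{full} in $w$ if they all equal $1$. Define $u:L\to\mb{Z}_{\ge0}^d\subset H$ by counting full blocks:
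\[
u(w)_j=\sum_{i\ge1}\prod_{r=1}^{\ell_j}|w_{j,i,r}|.
\]
On each finite coordinate subspace $u$ is a cube. There, \eqref{eq:solve} with $\gamma=u$ has exactly one solution vanishing on the vectors of weight at most $k$, since solutions form a coset of the polynomials of degree at most $k$. By uniqueness these solutions agree on overlaps, so they define a function $F:L\to\F$.

We show that $F(w)$ depends only on $x=u(w)$. Let $L'$ be the coordinate subspace given by the support of $w$. Define a linear map $\tau:L'\to L$ that deletes the coordinates in blocks that are not full in $w$, and moves the full blocks with first index $j$ to the positions $(j,1),\ldots,(j,x_j)$. Then $u\circ\tau=u$ on $L'$, so $F\circ\tau$ also solves \eqref{eq:solve} on $L'$. As $\tau$ does not increase weights, uniqueness gives $F\circ\tau=F$ on $L'$. Since $\tau(w)$ depends only on $x$, we get $F=g\circ u$ for some $g:\mb{Z}_{\ge0}^d\to\F$. Thus
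\begin{equation}\label{eq:cob}
\rho(\gamma)=\partial(g\circ\gamma)
\end{equation}
for every $\gamma=u\circ\alpha$ with $\alpha:Q\to L$ affine. These are exactly the cubes whose $j$-th coordinate, for each $j$, is a finite sum of products $|\lambda_1|\cdots|\lambda_{\ell_j}|$. By Lemma \ref{lem:span} and the density of $\mb{Z}_{\ge0}$ in $\Zt$, they are dense in $\cu^{k+1}(H)$.

It remains to extend $g$ continuously to $H$. Fix $j$, let $y\in\mb{Z}_{\ge0}^d$ be $2^N$ times the $j$-th unit vector, and let $\mathsf{S}$ be the shift $\mathsf{S}g(x)=g(x+y)$. For $x\in\mb{Z}_{\ge0}^d$, apply \eqref{eq:cob} to $\gamma(v)=x+(|v_1|+\cdots+|v_{k+1}|)\,y$. This cube is constant modulo $2^N$, so $\rho(\gamma)=0$, and we obtain $(1+\mathsf{S})^{k+1}g=0$. Since $2^k\ge k+1$, in characteristic 2 this gives
\[
(1+\mathsf{S}^{2^k})g=(1+\mathsf{S})^{2^k}g=0.
\]
So $g$ has period $2^{N+k}$ in each coordinate, and it extends continuously to $H$. By density, \eqref{eq:cob} then holds on all of $\cu^{k+1}(H)$.
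\end{proof}

\subsection{Reduction to the locally constant case}\hfill\\
Put $n=|Q|=2^{k+1}$ and $\epsilon=1/(4n^2)$. The next lemma says that a cocycle which rarely equals $1$ is the coboundary of its own majority value.

\begin{lemma}\label{lem:small}
Let $z$ be an affine-exchangeable process satisfying \textup{(I1)} and \textup{(I2)}. Let $\sigma$ be a cocycle for $z$ with $\mb{P}(\sigma(z|_Q)=1)\le\epsilon$. Then there is a Borel function $h$ such that almost surely
\[
\mb{P}\big(\sigma(z|_Q)\ne h(z(0))\;\big|\;z(0)\big)\le\frac1{2n}\qquad\text{and}\qquad\sigma(z|_Q)=\partial(h\circ z).
\]
\end{lemma}

\begin{proof}
For a flat $A$ of dimension $k+1$, write $\sigma(A)=\sigma(z\circ\alpha)$, where $\alpha$ parametrizes $A$. Almost surely there is one function $F$ such that $\sigma(A)$ is the sum of $F$ over $A$, for all $A$ and all $\alpha$.

Let $Q'$ be a subspace of dimension $k+1$ with $Q\cap Q'=\{0\}$. Summing $F$ over $Q+Q'$ in two ways gives
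\[
\sigma(Q)+\sigma(Q')=\sum_{v\in Q\setminus\{0\}}\sigma(v+Q')+\sum_{v'\in Q'\setminus\{0\}}\sigma(v'+Q).
\]
The flats on the right miss $0$, so by (I2) each term there is independent of $z(0)$. Let $q=\mb{P}(\sigma(Q)=1\mid z(0))$. By (I1),
\[
\min(q,1-q)\le2q(1-q)=\mb{P}\big(\sigma(Q)\ne\sigma(Q')\mid z(0)\big)\le2n\epsilon=\frac1{2n}.
\]
The first assertion follows, with $h(z(0))$ the more likely value of $\sigma(Q)$ given $z(0)$.

For the second, choose vectors $w_{ij}\in V$, for $1\le i\le k+1$ and $0\le j\le k+1$, that are linearly independent modulo $Q$. For $v,t\in Q$ put
\[
\beta(v,t)=v+\sum_{i=1}^{k+1}t_i\Big(w_{i0}+\sum_{j=1}^{k+1}v_jw_{ij}\Big).
\]
Each row $R_v=\beta(v,Q)$ is a flat of dimension $k+1$ meeting $Q$ only in $v$. Each column $C_t=\beta(Q,t)$ with $t\ne0$ is a flat of dimension $k+1$ skew to $Q$, while $C_0=Q$. Summing $F\circ\beta$ in two ways gives
\[
\sigma(Q)=\sum_{v\in Q}\sigma(R_v)+\sum_{t\in Q\setminus\{0\}}\sigma(C_t).
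\]
Condition on $z|_Q$. By (I1), each event $\sigma(R_v)\ne h(z(v))$ has probability at most $1/(2n)$. By (I2), each event $\sigma(C_t)\ne0$ with $t\ne0$ has probability at most $\epsilon$. As $\frac12+n\epsilon<1$, the identity $\sigma(Q)=\sum_{v\in Q}h(z(v))$ holds with positive conditional probability. Both sides are functions of $z|_Q$, so it holds almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $H'$ be the open subgroup of $H$ on which the first $N$ coordinates are divisible by $2^N$. Let $b',b''$ be Haar-distributed $H'$-valued cubes, independent of each other and of $c$. Put $c'=c+b'$ and $c''=c+b''$. The triple $(c,c',c'')$ is Haar-distributed on the group of triples of cubes that are congruent modulo $H'$, so its law is symmetric. By Lemma \ref{lem:haar} and the independence of $c$ and $b'$, the process $(c,c')$ is affine-exchangeable and satisfies (I1) and (I2). The function
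\[
\sigma(\gamma,\gamma')=\rho(\gamma)+\rho(\gamma')
\]
is a cocycle for this process. Translation is continuous in $L^1(\cu^{k+1}(H))$, so for $N$ large enough $\sigma$ equals $1$ with probability at most $\epsilon$. Let $h$ be given by Lemma \ref{lem:small}.

Let $x,x',x''$ be the values of $c,c',c''$ at $0$, and condition on these three values. Since $x''-x$ is independent of $(c,c')$, we have $\sigma(c|_Q,c'|_Q)=h(x,x')$ with conditional probability at least $1-\frac1{2n}>\frac23$. By symmetry the same is true of the other two pairs. The three values of $\sigma$ sum to zero, so
\[
h(x,x')=h(x,x'')+h(x',x'')\qquad\text{almost surely.}
\]
Given their common coset of $H'$, the points $x,x',x''$ are independent and uniform in it. By Fubini's theorem, we can fix one point $x''$ in each of the finitely many cosets so that this identity holds for almost all $x,x'$ in that coset. Put $g_0(x)=h(x,x'')$ for $x$ in the coset of $x''$. Lemma \ref{lem:small} now gives
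\[
\rho(c|_Q)+\partial(g_0\circ c)=\rho(c'|_Q)+\partial(g_0\circ c')\qquad\text{almost surely.}
\]
Hence the cocycle $\gamma\mapsto\rho(\gamma)+\partial(g_0\circ\gamma)$ agrees almost everywhere with a function of $\gamma$ modulo $H'$. Apply Proposition \ref{prop:finite} to that function, and add $g_0$ to the solution obtained.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\noindent We first combine Theorems \ref{thm:tower} and \ref{thm:split} to represent regular processes.

\begin{theorem}\label{thm:regular}
The law of a regular process $Y$ with values in $\Omega$ equals $\zeta_{\mc{H},m}$ for some Borel map $m:\mc{H}\to\mc{P}(\Omega)$.
\end{theorem}

\begin{proof}
For each $k\ge1$, write the functions given by Theorem \ref{thm:tower} as $(-1)^{\xi_{k,j}}$, with $\xi_{k,j}:\Omega\to\F$ and $j\in J_k\subset\mb{N}$. Let $\eta_k=(\xi_{\ell,j})_{\ell\le k,\,j\in J_\ell}$. Since $\mc{Z}_0$ is trivial, $\eta_k$ generates $\mc{Z}_k$, and the process $\eta_k\circ Y$ generates $\mc{G}_k$. Let $c=(c_{\ell,j})$ be a Haar cube on $\mc{H}$, and let $c_{\le k}$ be its component in $\mc{H}_{\le k}=\prod_{\ell\le k}\mc{U}_\ell^{\mb{N}}$.

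We construct Borel maps $\theta_k$ on $\mc{H}_{\le k}$, each obtained from the previous one by adding components, such that $\theta_k\circ c_{\le k}$ has the same law as $\eta_k\circ Y$. For $k=0$ there is nothing to do. Suppose that $\theta_{k-1}$ is given, and let $Q=V_{k+1}$. By Theorem \ref{thm:tower}(ii) and exchangeability, there are Borel functions $\rho_j$ such that the processes $y=\eta_{k-1}\circ Y$ and $F_j=\xi_{k,j}\circ Y$ almost surely satisfy
\begin{equation}\label{eq:system}
\partial(F_j\circ\alpha)=\rho_j(y\circ\alpha)\qquad\text{for all $j\in J_k$ and all affine injections }\alpha:Q\to V.
\end{equation}
By Theorem \ref{thm:tower}(iii), the values of the $F_j$ on $D_k$ are independent uniform bits, independent of $y$. These values and \eqref{eq:system} determine the $F_j$, by induction on the weight. So these two properties and the law of $y$ determine the joint law of $y$ and the $F_j$.

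Each $\rho_j$ is a cocycle for $y$. By the inductive hypothesis, $\gamma\mapsto\rho_j(\theta_{k-1}\circ\gamma)$ is then a cocycle for $c_{\le k-1}$. Let $g_j:\mc{H}_{\le k-1}\to\F$ be the function given for this cocycle by Theorem \ref{thm:split}. For $x\in\mc{H}_{\le k-1}$ and $x'\in\mc{U}_k^{\mb{N}}$, define
\[
\theta_k(x,x')=\Big(\theta_{k-1}(x),\;\big(g_j(x)+(x'_j\bmod2)\big)_{j\in J_k}\Big).
\]
The processes $c_{k,j}\bmod2$ are independent uniformly random polynomials of degree at most $k$, as in Example \ref{ex:poly}, and they are independent of $c_{\le k-1}$. Hence
\[
y=\theta_{k-1}\circ c_{\le k-1}\qquad\text{and}\qquad F_j=g_j\circ c_{\le k-1}+(c_{k,j}\bmod2)
\]
have the same two properties as before. This completes the induction.

Let $\eta$ and $\theta$ be the maps, on $\Omega$ and $\mc{H}$ respectively, made of all the components of the $\eta_k$ and the $\theta_k$. Then $\theta\circ c$ has the same law as $\eta\circ Y$, and $\eta$ generates $\bigvee_k\mc{Z}_k$. Let $\nu_s$ be the conditional law of $Y_0$ given $\eta(Y_0)=s$, and set $m(x)=\nu_{\theta(x)}$. A finite set $S\subset V$ lies in $D_k$ for all large $k$. By Lemma \ref{lem:basic}(iii) and martingale convergence, for bounded Borel $f_v$ we have
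\begin{align*}
\E\prod_{v\in S}f_v(Y_v)&=\lim_{k\to\infty}\E\prod_{v\in S}\E[f_v\mid\mc{Z}_{k-1}](Y_v)\\
&=\E\prod_{v\in S}\int f_v\ud\nu_{\eta(Y_v)}=\E\prod_{v\in S}\int f_v\ud m(c(v)).
\end{align*}
Thus $Y$ has law $\zeta_{\mc{H},m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be affine-exchangeable. By Proposition \ref{prop:regular} we can write $\mu=\int\mu_t\ud\omega(t)$, where $\omega$ is a probability measure, $t\mapsto\mu_t$ is Borel, and almost every $\mu_t$ is the law of $p\circ Y$ for a regular process $Y$. If $Y$ has law $\zeta_{\mc{H},m}$, as in Theorem \ref{thm:regular}, then $p\circ Y$ has law $\zeta_{\mc{H},m'}$ with $m'(x)=m(x)\circ p^{-1}$. So $\mu_t\in\mc{E}$ for almost every $t$. Once $\mc{E}$ is known to be Borel, we can take $\kappa$ to be the image of $\omega$ under $t\mapsto\mu_t$.

For each $n$, fix a flat $V_n'$ of dimension $n$ that is skew to $V_n$. Let $\mc{D}$ be the set of affine-exchangeable measures under which, for every $n$, the coordinates in $V_n$ are independent of those in $V_n'$. This set is Borel, as it is defined by countably many equations between the measures of cylinder sets. Lemma \ref{lem:haar} gives $\mc{E}\subset\mc{D}$. Conversely, let $\mu\in\mc{D}$ and decompose it as above. Let $E$ be an event depending on the coordinates in $V_n$, and let $E'$ be its copy on $V_n'$. Then
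\[
\int\mu_t(E)^2\ud\omega(t)=\int\mu_t(E\cap E')\ud\omega(t)=\mu(E\cap E')=\Big(\int\mu_t(E)\ud\omega(t)\Big)^2,
\]
so $\mu_t(E)=\mu(E)$ for almost every $t$. Letting $E$ run over a countable generating algebra, we find that $\mu_t=\mu$ for almost every $t$. Thus $\mu\in\mc{E}$, and $\mc{E}=\mc{D}$ is Borel.
\end{proof}

\begin{remark}
The last computation shows that no element of $\mc{E}$ is a non-trivial mixture of elements of $\mc{E}$. Together with Theorem \ref{thm:main}, this identifies $\mc{E}$ as the set of extreme affine-exchangeable measures. When $\Bo$ is a compact metric space, the conditions defining $\mc{D}$ can be tested on continuous functions, so $\mc{E}$ is vaguely closed. This is the Bauer property of \cite[Theorem 1.6]{CGSS}. The results of \cite{CGSS} on fibrations between nilspaces are not used above, and we do not reprove them.
\end{remark}

\end{document}
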